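\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\Tr}{\operatorname{Tr}}

\usepackage[hidelinks]{hyperref}
\title{A Short Proof of the Exponential Asymptotics for\\ Delayed Brownian Stochastic Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dolinsky's limit theorem for the exponential moments
of a delayed double It\^o integral with a nonnegative Lipschitz coefficient,
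both below and above the threshold $1/2$. The coefficient is frozen on tubes
around deterministic paths, and the tubes do not depend on the delay. One tube
gives the lower bound. A countable family of tubes, obtained by rounding the
Schauder coefficients of Brownian motion, gives the upper bound by one
application of H\"older's inequality. Divergence above the threshold follows by
convexity, because the limiting spectral function has infinite slope at $1/2$.
\end{abstract}

\section{Introduction}
Consider a standard Brownian motion $W$ on a probability space
$(\Omega,\F,\Pp)$, and write $(\F_t)_{t\ge0}$ for the augmented filtration that
it generates. Given a sufficiently regular payoff $f$, put
$u(t,x):=\E[f(x+W_{1-t})]$. In the Bachelier model, the claim $f(W_1)$ is
replicated from the capital $u(0,0)$ by holding $u_x(t,W_t)$ shares at time $t$.

Suppose that prices reach the investor with a delay $h\in(0,1]$, so that the
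position held at time $t$ is the one computed for time $\tau_h(t):=(t-h)^+$.
The resulting error is a double integral. For a predictable process $\beta$
with $\sup_{s\le1}\E[\beta_s^2]<\infty$ and an event $E$, define
\[
N_h(\beta):=\int_0^1\int_{\tau_h(t)}^t\beta_s\,dW_s\,dW_t,\qquad
\Lambda_h(\beta;E):=h\log\E\left[e^{N_h(\beta)/h}\one_E\right],
\]
and let $\Lambda_h(\beta):=\Lambda_h(\beta;\Omega)$. In this notation a function
$a(t,x)$ stands for the process $a(s,W_s)$. By It\^o's formula,
\begin{equation}\label{eq:ito}
H_h:=f(W_1)-\int_0^1u_x\bigl(\tau_h(t),W_{\tau_h(t)}\bigr)\,dW_t
=u(0,0)+N_h(u_{xx}).
\end{equation}
An investor with risk aversion $1/h$ therefore values the error at
$\Lambda_h(u_{xx})$.

Bank and Dolinsky \cite{BD} treated indifference prices under this scaling, and
Dolinsky \cite{D1} treated delta hedging on a time grid. For the delayed hedge,
Dolinsky \cite{D2} recently computed $\lim_{h\downarrow0}\Lambda_h(a)$ for every
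nonnegative Lipschitz $a$ whose supremum differs from $1/2$; see
Theorem~\ref{thm:main} below. His proof, the only one we know of, consists of
three separate arguments. We simplify each of them.

The upper bound in \cite{D2} cuts time into blocks of length $h^{3/4}$. It
requires an average over shifts of the blocks, a uniform conditional limit on
each block, and a separate estimate for large oscillations. We partition the
path space instead, once for all $h$. The cells have small diameter, and every
positive power of their probabilities is summable, so that H\"older's
inequality can simply be summed over them. The lower bound in \cite{D2} rests on
a functional limit theorem under tilted measures. We replace that theorem by a
finite-dimensional Gaussian inequality that is uniform in $h$. Divergence above
$1/2$ is proved in \cite{D2} by entropy and energy estimates for a rapidly
oscillating drift. We deduce it in a few lines from the behavior below $1/2$.
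In addition, the moment bound that controls all errors is proved here by a
scalar computation, with no comparison of Hilbert-space-valued integrals.

Several steps are retained from \cite{D2} and proved again in full. These are
the analysis of deterministic coefficients, which goes back to Shepp's formulas
\cite{Shepp} and the trace method for Toeplitz forms \cite{GS,Kac}; the use of
stopping, H\"older's inequality and nearly maximizing paths in the lower bound;
and the supermartingale and Gaussian linearization steps in
Lemma~\ref{lem:moment}. The other tools also have a history. Rounding the
coefficients of a series expansion is known as product quantization, see
Luschgy and Pag\`es \cite{LP}, and our summability condition says that the
quantizer has finite R\'enyi entropies, cf.\ \cite{Kr}. Bounding a partition
function by a covering on which a coefficient is almost deterministic is in the
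spirit of Chatterjee and Dembo \cite{CD}. The use of Jensen's inequality in
Lemma~\ref{lem:moment} is Hoeffding's device for dependent sums
\cite[Section~5]{Hoe}. Infinite slope at the boundary is the steepness condition
of the G\"artner--Ellis theorem \cite[Section~2.3]{DZ}. Beyond textbook facts,
we use only Anderson's inequality \cite{And}, stated in Section~\ref{sec:lower}.

Section~\ref{sec:preliminary} deals with deterministic coefficients, and
Section~\ref{sec:main} states the theorem. Two lemmas needed for both bounds
are in Section~\ref{sec:auxiliary}. Section~\ref{sec:lower} contains the lower
bound, including the divergent case, and Section~\ref{sec:upper} contains the
upper bound.

\section{Preliminary result}\label{sec:preliminary}
Write $\|\cdot\|_\infty$ for the supremum norm, possibly infinite; for paths it
is taken over $[0,1]$. With $\sinc z:=\sin z/z$ and $\sinc0:=1$, the spectral
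function of \cite{D2} is
\[
\Psi(c):=\frac1{4\pi}\int_\R\left[-\log(1-2c\sinc z)-2c\sinc z\right]dz,
\qquad 0\le c<1/2.
\]
The function $k:=\one_{(-1,1)}$ has Fourier transform $2\sinc z$. For $m\ge2$,
Fourier inversion applied to its $m$-fold convolution gives
\[
\gamma_m:=\int_{\R^{m-1}}\prod_{j=1}^mk(y_j-y_{j+1})\,dy_2\cdots dy_m
=k^{*m}(0)=\frac1{2\pi}\int_\R(2\sinc z)^m\,dz,
\]
where $y_1=y_{m+1}=0$. Note that $0\le\gamma_m\le2^{m-1}$. We expand the
logarithm and integrate term by term, using $|\sinc z|^m\le\sinc^2z$, to get
\begin{equation}\label{eq:series}
\Psi(c)=\sum_{m\ge2}\frac{\gamma_m}{2m}\,c^m.
\end{equation}
Thus $\Psi$ is smooth, nonnegative, nondecreasing and convex on $[0,1/2)$.
Since $1-\sinc z\sim z^2/6$ as $z\to0$, Fatou's lemma shows that
\begin{equation}\label{eq:steep}
\Psi'(c)=\frac c\pi\int_\R\frac{\sinc^2z}{1-2c\sinc z}\,dz
\longrightarrow+\infty\qquad\text{as }c\uparrow1/2.
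\end{equation}

\begin{proposition}\label{prop:det}
Let $b:[0,1]\to[0,1/2)$ be continuous, and put $M:=\|b\|_\infty$.
\begin{enumerate}
\item $\Lambda_h(b)$ is finite, and it is nondecreasing in $b$ for the
pointwise order on such functions.
\item $\Lambda_h(b)\to\int_0^1\Psi(b(t))\,dt$ as $h\downarrow0$.
\item Let $\Q_h$ be the probability measure with $d\Q_h/d\Pp$ proportional to
$e^{N_h(b)/h}$. For $g\in L^2(0,1)$, the $\Q_h$-law of $\int_0^1g\,dW$ is
centered Gaussian, with variance between $\|g\|_2^2/2$ and $\|g\|_2^2/(1-2M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K(s,t):=h^{-1}b(s\wedge t)\,k((s-t)/h)$ on $[0,1]^2$, and $K:=0$ elsewhere.
This kernel defines a self-adjoint Hilbert--Schmidt operator $A$ on $L^2(0,1)$.
Its norm is at most $2M<1$, because
$|\langle g,Ag\rangle|\le\iint K(s,t)g(t)^2\,ds\,dt\le2M\|g\|_2^2$.
Take an orthonormal eigenbasis $(e_j)$ with eigenvalues $(\lambda_j)$, and put
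$g_j:=\langle g,e_j\rangle$. The variables $\xi_j:=\int_0^1e_j\,dW$ are
independent standard Gaussians. Since $K=\sum_j\lambda_je_j\otimes e_j$,
It\^o's formula and isometry give
\[
S_n:=\sum_{j\le n}\left[\frac{\lambda_j}2(\xi_j^2-1)+g_j\xi_j\right]
\longrightarrow\frac{N_h(b)}h+\int_0^1g\,dW\qquad\text{in }L^2(\Pp).
\]
One-dimensional Gaussian integration yields
\[
\log\E\left[e^{S_n}\right]=\frac12\sum_{j\le n}
\left[-\log(1-\lambda_j)-\lambda_j+\frac{g_j^2}{1-\lambda_j}\right].
\]
The same formula for $pS_n$, where $p>1$ and $2pM<1$, shows that $(e^{S_n})$ is
bounded in $L^p$, as $\sum_j(\lambda_j^2+g_j^2)<\infty$. We may therefore pass
to the limit:
\begin{equation}\label{eq:gauss}
\log\E\left[\exp\left(\frac{N_h(b)}h+\int_0^1g\,dW\right)\right]
=\sum_{m\ge2}\frac{\Tr A^m}{2m}+\frac12\langle g,(I-A)^{-1}g\rangle.
\end{equation}
Applied to multiples of $g$, this identifies the $\Q_h$-law of $\int_0^1g\,dW$
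as centered Gaussian with variance $\langle g,(I-A)^{-1}g\rangle$, and part 3
follows.

For $m\ge2$, the trace of $A^m$ is the integral of
$K(t_1,t_2)K(t_2,t_3)\cdots K(t_m,t_1)$. Substitute $t_j=t+hy_j$ with
$y_1=y_{m+1}=0$. Then \eqref{eq:gauss} with $g=0$ becomes
\[
\Lambda_h(b)=\sum_{m\ge2}\frac1{2m}\int_0^1\int_{\R^{m-1}}
\prod_{j=1}^m\bigl[hK(t+hy_j,t+hy_{j+1})\bigr]\,dy_2\cdots dy_m\,dt.
\]
The $j$th factor is nonnegative, nondecreasing in $b$, and at most
$Mk(y_j-y_{j+1})$. Together with \eqref{eq:series}, this proves part 1. For
$t\in(0,1)$ the factor tends to $b(t)k(y_j-y_{j+1})$ as $h\downarrow0$. Part 2
follows from \eqref{eq:series} by dominated convergence in the sum and the
integrals together.
\end{proof}

\section{Main results}\label{sec:main}
Our aim is to prove the following statement, which is \cite[Theorem~3.1]{D2}.

\begin{theorem}[Dolinsky]\label{thm:main}
For every globally Lipschitz function $a:[0,1]\times\R\to[0,\infty)$,
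\[
\lim_{h\downarrow0}h\log\E\left[e^{N_h(a)/h}\right]=
\begin{cases}
\displaystyle\int_0^1\sup_{x\in\R}\Psi(a(t,x))\,dt,&\text{if }\|a\|_\infty<1/2,\\[8pt]
+\infty,&\text{if }1/2<\|a\|_\infty\le+\infty.
\end{cases}
\]
\end{theorem}

From now on, $L$ is a Lipschitz constant of $a$. When $\|a\|_\infty<1/2$, we put
$a^*(t):=\sup_xa(t,x)$. This function is $L$-Lipschitz, and since $\Psi$ is
continuous and nondecreasing, the claimed limit equals
$\int_0^1\Psi(a^*(t))\,dt$.

The application to hedging is obtained as in \cite{D2}.

\begin{corollary}
Let $f\in C^4(\R)$ be convex, with $f^{(3)}$ and $f^{(4)}$ bounded. As
$h\downarrow0$, the quantity $h\log\E[e^{H_h/h}]$ tends to
$u(0,0)+\int_0^1\sup_x\Psi(u_{xx}(t,x))\,dt$ if $\sup f''<1/2$, and to $+\infty$
if $\sup f''>1/2$.
\end{corollary}
\begin{proof}
The function $a(t,x):=u_{xx}(t,x)=\E[f''(x+W_{1-t})]$ is nonnegative and has
supremum $\sup f''$. Its derivatives $a_x$ and $a_t=-a_{xx}/2$ are bounded. Now
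combine \eqref{eq:ito} with Theorem~\ref{thm:main}.
\end{proof}

\section{Auxiliary lemmas}\label{sec:auxiliary}
The first lemma says that a uniformly small coefficient has a small effect on
the exponential scale. Put $R(\eta):=-\frac12\log(1-4\eta^2)$ for
$0\le\eta<1/2$, and note that $R(\eta)\to0$ as $\eta\downarrow0$.

\begin{lemma}\label{lem:moment}
If $\beta$ is predictable and $|\beta|\le\eta<1/2$, then
$\Lambda_h(\beta)\le R(\eta)$ for all $h\in(0,1]$.
\end{lemma}
\begin{proof}
Let $Z_t:=\int_{\tau_h(t)}^t\beta_s\,dW_s$ for $t\le1$, and $Z_t:=0$ for $t>1$.
Stochastic exponentials are supermartingales, so
$\E[e^{xZ_t}\mid\F_{\tau_h(t)}]\le e^{x^2\eta^2h/2}$ for real $x$. Take
$x=2y/\sqrt h$ and integrate in $y$ against the standard Gaussian law. This gives
\begin{equation}\label{eq:window}
\E\left[e^{2Z_t^2/h}\mid\F_{\tau_h(t)}\right]\le(1-4\eta^2)^{-1/2}=e^{R(\eta)}.
\end{equation}
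Let $n:=\lceil1/h\rceil\le2/h$, and write
\[
V:=\frac2{h^2}\int_0^1Z_t^2\,dt=\frac1h\int_0^h\sum_{j=0}^{n-1}\frac{2Z_{v+jh}^2}h\,dv.
\]
For fixed $v$, the variables $Z_{v+jh}$ are integrals over consecutive
nonoverlapping intervals. Jensen's inequality, followed by \eqref{eq:window}
for $j=n-1,\dots,0$ in turn, gives
\[
\E\left[e^V\right]\le\frac1h\int_0^h
\E\Biggl[\prod_{j=0}^{n-1}e^{2Z_{v+jh}^2/h}\Biggr]dv\le e^{nR(\eta)}.
\]
Finally, $e^{2N_h(\beta)/h-V}$ is the terminal value of a stochastic exponential
and has mean at most one. By Cauchy--Schwarz,
$\E[e^{N_h(\beta)/h}]\le\E[e^V]^{1/2}\le e^{R(\eta)/h}$.
\end{proof}

Let $\mathcal P$ be the set of continuous piecewise linear functions
$\varphi:[0,1]\to\R$ with $\varphi(0)=0$. For $\varphi\in\mathcal P$ and
$\rho>0$, define the tube and the frozen coefficient by
\[
T(\varphi,\rho):=\{\|W-\varphi\|_\infty\le\rho\},\qquad
a_\varphi(t):=a(t,\varphi(t)).
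\]

\begin{lemma}\label{lem:freeze}
For each $\varphi\in\mathcal P$ and $\rho>0$, there is a predictable $\beta$ with
$|\beta|\le L\rho$ such that
\[
N_h(a)=N_h(a_\varphi)+N_h(\beta)\qquad\text{almost surely on }T(\varphi,\rho).
\]
\end{lemma}
\begin{proof}
Let $\sigma:=1\wedge\inf\{t\in[0,1]:|W_t-\varphi(t)|>\rho\}$ and
$\beta_s:=(a(s,W_s)-a_\varphi(s))\one_{\{s\le\sigma\}}$, so that
$|\beta|\le L\rho$. The process $a-a_\varphi-\beta$ vanishes up to the stopping
time $\sigma$. Hence so does the inner integral in $N_h(a-a_\varphi-\beta)$, and
then so does the outer one. On the tube, $\sigma=1$.
\end{proof}

\section{Lower bound}\label{sec:lower}
We use Anderson's inequality \cite{And} in the following form. Let $X$ and $Y$
be centered Gaussian vectors in $\R^n$ such that
$\operatorname{Cov}Y-\operatorname{Cov}X$ is positive semidefinite. Then
$\Pp(X\in C)\ge\Pp(Y\in C)$ for every closed convex set $C$ with $C=-C$.

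\begin{lemma}[Restriction to a tube]\label{lem:tube}
Let $b:[0,1]\to[0,\infty)$ be continuous, and let $T=T(\varphi,\rho)$ with
$\varphi\in\mathcal P$ and $\rho>0$. As $h\downarrow0$, the quantity
$\Lambda_h(b;T)$ tends to $\int_0^1\Psi(b(t))\,dt$ if $\|b\|_\infty<1/2$, and to
$+\infty$ if $\|b\|_\infty>1/2$.
\end{lemma}
\begin{proof}
Suppose first that $\|b\|_\infty<1/2$. Then
$\Lambda_h(b;T)=\Lambda_h(b)+h\log\Q_h(T)$. By Proposition~\ref{prop:det}(2), it
is enough to bound $\Q_h(T)$ below by a positive constant independent of $h$.
For $n\ge1$ and $1\le i\le n$, put
\[
X_i:=\sqrt n\,\bigl(W_{i/n}-W_{(i-1)/n}\bigr),\qquad
y_i:=\sqrt n\,\bigl(\varphi(i/n)-\varphi((i-1)/n)\bigr),
\]
and let $C:=\{x\in\R^n:\max_i|x_1+\dots+x_i|\le\rho\sqrt n\}$. By
Cauchy--Schwarz, $|y|\le\|\varphi'\|_2$. By Proposition~\ref{prop:det}(3), under
$\Q_h$ the vector $X$ has a centered Gaussian density $p$ whose covariance
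satisfies $I/2\le\Sigma\le I/\nu^2$, where $\nu:=(1-2\|b\|_\infty)^{1/2}$.
Since $C=-C$, the usual symmetrization for shifted Gaussian sets gives
\[
\Q_h(X-y\in C)
=e^{-\langle y,\Sigma^{-1}y\rangle/2}\int_C\cosh\langle x,\Sigma^{-1}y\rangle\,p(x)\,dx
\ge e^{-\|\varphi'\|_2^2}\,\Q_h(X\in C).
\]
Under $\Pp$ the vector $X$ is standard Gaussian, so Anderson's inequality gives
\[
\Q_h(X\in C)\ge\Pp(X/\nu\in C)\ge\Pp(\|W\|_\infty\le\nu\rho).
\]
As $n$ runs through the powers of two, the events $\{X-y\in C\}$ decrease to $T$.
Therefore $\Q_h(T)\ge e^{-\|\varphi'\|_2^2}\,\Pp(\|W\|_\infty\le\nu\rho)>0$, as
required.

Now suppose that $\|b\|_\infty>1/2$. Fix $c\in(0,1/2)$ and set
$b_\theta:=(b\wedge c)+\theta(b-c)^+$, so that $b_1=b$. Choose $\theta\in(0,1)$
with $\|b_\theta\|_\infty<1/2$. By H\"older's inequality,
\[
\Lambda_h(b_\theta;T)\le(1-\theta)\Lambda_h(b_0;T)+\theta\Lambda_h(b;T).
\]
The first case applies to $b_0$ and $b_\theta$. As $\Psi$ is nonnegative and
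convex, it follows that
\[
\liminf_{h\downarrow0}\Lambda_h(b;T)
\ge\int_0^1\frac{\Psi(b_\theta(t))-\Psi(b_0(t))}\theta\,dt
\ge\Psi'(c)\int_0^1(b(t)-c)^+\,dt.
\]
The last integral is at least $\int_0^1(b(t)-1/2)^+\,dt>0$. Let $c\uparrow1/2$
and use \eqref{eq:steep}.
\end{proof}

\begin{proof}[Proof of the lower bound in both cases of Theorem~\ref{thm:main}]
Take $\varphi\in\mathcal P$ and $r>1$, put $q:=r/(r-1)$, and let $\rho>0$
satisfy $qL\rho<1/2$. By Lemma~\ref{lem:freeze}, on $T=T(\varphi,\rho)$ we have
$N_h(a_\varphi/r)=\frac1rN_h(a)+\frac1qN_h(-q\beta/r)$. H\"older's inequality and
Lemma~\ref{lem:moment} give
\begin{equation}\label{eq:lower}
\Lambda_h(a_\varphi/r;T)\le\frac1r\Lambda_h(a)+\frac1qR(qL\rho).
\end{equation}
This holds whether or not $a$ is bounded, with $\Lambda_h(a)=+\infty$ allowed.

If $\|a\|_\infty>1/2$, then by continuity $a(t_0,x_0)>1/2$ for some $t_0>0$ and
$x_0\in\R$. Choose $\varphi(t):=x_0t/t_0$ and $1<r<2a(t_0,x_0)$. By
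Lemma~\ref{lem:tube}, the left side of \eqref{eq:lower} tends to $+\infty$, and
hence so does $\Lambda_h(a)$.

If $\|a\|_\infty<1/2$, apply Lemma~\ref{lem:tube} in \eqref{eq:lower}, and then
let $\rho\downarrow0$ and $r\downarrow1$ in this order. We obtain
\[
\liminf_{h\downarrow0}\Lambda_h(a)\ge\int_0^1\Psi(a_\varphi(t))\,dt
\qquad\text{for every }\varphi\in\mathcal P.
\]
For $n\ge2$ and $0\le j<n$, pick $x_j$ with $a(j/n,x_j)\ge a^*(j/n)-1/n$. Let
$\varphi_n\in\mathcal P$ equal $x_j$ on $[j/n+1/n^2,(j+1)/n]$ and be linear on
the gaps. Outside a set of measure $1/n$ we have
$0\le a^*-a_{\varphi_n}\le(2L+1)/n$. Since $\Psi$ is bounded and uniformly
continuous on $[0,\|a\|_\infty]$, the integrals
$\int_0^1\Psi(a_{\varphi_n}(t))\,dt$ converge to $\int_0^1\Psi(a^*(t))\,dt$.
\end{proof}

\section{Upper bound by quantization}\label{sec:upper}
The next lemma concerns Brownian motion alone; neither $a$ nor $h$ appears in it.

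\begin{lemma}\label{lem:partition}
For every $\rho>0$ there are a countable set $\mathcal C\subset\mathcal P$ and
events $E_\varphi\subset T(\varphi,\rho)$, $\varphi\in\mathcal C$, whose union has
probability one and which satisfy
\[
\sum_{\varphi\in\mathcal C}\Pp(E_\varphi)^\theta<\infty
\qquad\text{for every }\theta>0.
\]
\end{lemma}
\begin{proof}
Recall the L\'evy--Ciesielski expansion \cite[Section~2.3]{KS}: outside a null
set, which we discard, $W=\sum_{n\ge1}\zeta_n\chi_n$ uniformly on $[0,1]$, where
the $\zeta_n$ are independent standard Gaussians. The Schauder functions
$\chi_n\in\mathcal P$ are linearly independent, and $\chi_1(t)=t$. For each
$l\ge0$, those with $2^l<n\le2^{l+1}$ are tents of height $2^{-l/2-1}$ over
nonoverlapping intervals.

Put $\delta_n:=\rho n^{1/4}/5$, and let $J_n$ be the integer obtained by rounding
$\zeta_n/\delta_n$ toward zero. The Gaussian tail bound gives
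$\Pp(J_n=j)\le e^{-j^2\delta_n^2/2}$ for every $j\in\mathbb Z$. Also, since
$j^2\sqrt n\ge(j^2+\sqrt n)/2$ for $j\ne0$,
\begin{equation}\label{eq:sum}
\sum_{n\ge1}\sum_{j\ne0}e^{-\theta j^2\delta_n^2/2}<\infty
\qquad\text{for every }\theta>0.
\end{equation}
By Borel--Cantelli, almost surely only finitely many $J_n$ are nonzero. Thus
$\widehat W:=\sum_nJ_n\delta_n\chi_n$ almost surely belongs to the countable set
$\mathcal C$ of paths $\sum_nj_n\delta_n\chi_n$, where $(j_n)$ is a finitely
supported sequence of integers. As $|\zeta_n-J_n\delta_n|\le\delta_n$,
\[
\|W-\widehat W\|_\infty
\le\frac\rho5\Bigl(1+\sum_{l\ge0}2^{(l+1)/4}\,2^{-l/2-1}\Bigr)\le\rho.
\]
Hence $E_\varphi:=\{\widehat W=\varphi\}$ is contained in $T(\varphi,\rho)$.
By independence and \eqref{eq:sum},
\[
\sum_{\varphi\in\mathcal C}\Pp(E_\varphi)^\theta
\le\sum_{(j_n)}\prod_{n\ge1}e^{-\theta j_n^2\delta_n^2/2}
=\prod_{n\ge1}\Bigl(1+\sum_{j\ne0}e^{-\theta j^2\delta_n^2/2}\Bigr)<\infty.
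\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $\|a\|_\infty<1/2$. Choose $r>1$ with $r\|a\|_\infty<1/2$, define $q$ by
$1/r+2/q=1$, and let $\rho>0$ satisfy $qL\rho<1/2$. Take the events $E_\varphi$
from Lemma~\ref{lem:partition}. Each $\varphi\in\mathcal C$ is deterministic, so
Lemma~\ref{lem:freeze} provides a predictable $\beta^\varphi$ with
$|\beta^\varphi|\le L\rho$ and $N_h(a)=N_h(a_\varphi)+N_h(\beta^\varphi)$ on
$E_\varphi$. H\"older's inequality with exponents $r,q,q$ gives
\[
\E\left[e^{N_h(a)/h}\one_{E_\varphi}\right]
\le\E\left[e^{N_h(ra_\varphi)/h}\right]^{1/r}
\E\left[e^{N_h(q\beta^\varphi)/h}\right]^{1/q}\Pp(E_\varphi)^{1/q}.
\]
The first two factors have bounds that do not depend on $\varphi$. Indeed,
$0\le a_\varphi\le a^*$, so $\Lambda_h(ra_\varphi)\le\Lambda_h(ra^*)$ by
Proposition~\ref{prop:det}(1), while $\Lambda_h(q\beta^\varphi)\le R(qL\rho)$ by
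Lemma~\ref{lem:moment}. Summing over $\varphi$, we get
\[
\Lambda_h(a)\le\frac1r\Lambda_h(ra^*)+\frac1qR(qL\rho)
+h\log\sum_{\varphi\in\mathcal C}\Pp(E_\varphi)^{1/q}.
\]
The last sum is finite and independent of $h$. Let $h\downarrow0$, using
Proposition~\ref{prop:det}(2), and then let $\rho\downarrow0$. This leaves
\[
\limsup_{h\downarrow0}\Lambda_h(a)\le\frac1r\int_0^1\Psi(ra^*(t))\,dt.
\]
As $r\downarrow1$, the right side tends to $\int_0^1\Psi(a^*(t))\,dt$, which
matches the lower bound of Section~\ref{sec:lower}.
\end{proof}

\end{document}
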